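\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\cv}{\mathbf{C}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}

\begin{document}

\title[A criterion for uniform squeezing]{A criterion for uniform squeezing near points of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a boundary point of a smoothly bounded pseudoconvex domain of finite type, in any dimension. Suppose that the Levi form at $q$ is not zero, or that the domain is defined near $q$ by a sum of squares. We show that the squeezing function is bounded below near $q$ if and only if every finite type scaling limit at $q$ is h-extendible. For an arbitrary domain of finite type, the same condition characterizes uniform squeezing of its product with a disc.
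\end{abstract}

\maketitle

\section{Introduction}

Domains which can be placed between two fixed concentric balls, with any given point at the center, were studied in \cite{LSY} under the name \textit{holomorphic homogeneous regular} and in \cite{Yeung} under the name \textit{uniformly squeezing}. Their Carath\'eodory, Kobayashi, Bergman and K\"ahler--Einstein metrics are all comparable. The \textit{squeezing function} of \cite{DGZ1} measures this property point by point.

Write $\ball(a,r)$ for the ball with center $a$ and radius $r$, and put $\ball(r)=\ball(0,r)$ and $\ball=\ball(1)$. For a bounded domain $\Omega$ and $p\in\Omega$, the number $s_\Omega(p)$ is the supremum of all $r$ for which some injective holomorphic map $f:\Omega\to\ball$ satisfies $f(p)=0$ and $\ball(r)\subset f(\Omega)$.

Bounded domains which are strongly pseudoconvex \cite{DGZ2}, convex \cite{Frankel,KZ} or $\cv$-convex \cite{NA} are uniformly squeezing. Forn\ae ss and Rong \cite{FR} discovered that pseudoconvexity and finite type are not enough in $\cv^3$. Very recently, Pu and Wang \cite{PW} proved that they are enough in $\cv^2$. This leaves the problem of deciding which domains of finite type are uniformly squeezing in higher dimensions.

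Our answer is in terms of the limits of the boundary under magnification. Let $\psi_\nu$ be uniformly bounded injective holomorphic maps from a fixed ball about $0$ in $\cv^{n+1}$ to $\cv^{n+1}$, with $\psi_\nu(0)\to q\in\partial\Omega$. Suppose that the sets $D_\nu=\psi_\nu^{-1}(\Omega)$ have defining functions $\rho_\nu$ which converge in $C^\infty$ to a function $\rho$ with $\rho(0)=0$ and $d\rho(0)\ne0$. We then call the germ of $D=\{\rho<0\}$ at $0$ a \textit{scaling limit} of $\Omega$ at $q$. The germ of $\Omega$ at $q$ is one example. Recall that a point of finite type is \textit{h-extendible} if its Catlin and D'Angelo multitypes agree \cite{DH,Yu1}. We write $K_\Omega$ for the Kobayashi metric and $\Delta$ for the unit disc.

\begin{thm}\label{T:main}
Let $\Omega$ be a smoothly bounded pseudoconvex domain of finite type in $\cv^{n+1}$, and let $q\in\partial\Omega$. Assume one of the following.
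\begin{itemize}
\item[(i)] The Levi form of $\partial\Omega$ at $q$ is not zero.
\item[(ii)] Near $q$ there is a defining function $\Re f_0+|f_1|^2+\dots+|f_k|^2$ with holomorphic $f_j$.
\end{itemize}
Then the following are equivalent.
\begin{itemize}
\item[(a)] $s_\Omega$ has a positive lower bound near $q$.
\item[(b)] There is $c>0$ such that every $p\in\Omega$ near $q$ is the center $\varphi(0)$ of a holomorphic map $\varphi:\ball\to\Omega$, $\ball\subset\cv^{n+1}$, with $K_\Omega(\varphi(\zeta),\varphi'(\zeta)\xi)\ge c|\xi|$ for all $\zeta,\xi$.
\item[(c)] Every scaling limit of $\Omega$ at $q$ which has finite type is h-extendible.
\end{itemize}
\end{thm}

Hypothesis (i) asks for a single positive eigenvalue. The corank is arbitrary, and neither convexity nor support functions are assumed. Hypothesis (ii) allows the Levi form to vanish. For a general domain we obtain the same criterion after adding one variable.

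\begin{thm}\label{T:product}
Let $\Omega$ be any smoothly bounded pseudoconvex domain of finite type in $\cv^{n+1}$, and let $q\in\partial\Omega$. Then {\rm(a)} implies {\rm(b)}, and each of {\rm(b)} and {\rm(c)} is equivalent to
\begin{itemize}
\item[(a$'$)] $s_{\Omega\times\Delta}(p,y)$ has a positive lower bound for $p$ near $q$ and $y\in\Delta$.
\end{itemize}
\end{thm}

\begin{rmk}
We have not been able to prove that (c) implies (a) when both (i) and (ii) fail. The theorem of \cite{PW} settles this for $n=1$; we neither use nor reprove it.
\end{rmk}

The main difficulty is to produce maps which are \emph{injective}. Pu and Wang do this with the sector method of \cite{BF}, which depends on uniformizing a Riemann surface. We instead turn a peak function into a coordinate, by adding it to a variable on which it does not depend (Lemma \ref{L:blowup}). We do follow \cite{PW} in organizing the proof as a finite descent through maps close to the identity, and Lemma \ref{L:nbhd} adapts one of their constructions. The gluing is that of \cite{Fo}, which was first used for exposing boundary points of domains in \cite{DFW}.

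Section \ref{S:prelim} contains preliminaries on the multitype and the Kobayashi metric. In section \ref{S:nec} we show that (b) implies (c). In section \ref{S:proof} we construct the embeddings and prove the two theorems.

\section{Preliminaries}\label{S:prelim}

Put $N=n+1$, $x=(x_0,\dots,x_n)=(w,z)$ and $e=(1,0,\dots,0)$. The signs $\lesssim$ and $\simeq$ allow positive constant factors. A \textit{weight} is a tuple $\mu$ with $1=\mu_0\ge\mu_1\ge\dots\ge\mu_n>0$. We give $x_j$ and $\bar x_j$ the weight $\mu_j$, and we set
$$\pi_t(x)=(t^{\mu_0}x_0,\dots,t^{\mu_n}x_n),\qquad \sigma(x)=\sum|x_j|^{1/\mu_j}.$$
The \textit{order} and the \textit{degree} of a series are the least and the greatest weight of its monomials. \textit{Homogeneous} always refers to $\pi_t$, $t>0$.

Let $D=\{\rho<0\}$ be smooth, pseudoconvex and of finite type at $0\in\partial D$. A weight is \textit{admissible} if $\rho$ has order at least $1$ in some holomorphic coordinates. By Catlin \cite{C1} there is a lexicographically smallest admissible weight. We call it \textit{the weight of $D$}; its reciprocals form the multitype. Each $\mu_j$ satisfies a relation $\sum_{i\le j}a_i\mu_i=1$ with integers $a_i\ge0$ and $a_j>0$. (Catlin imposes this in the definition, which does not change the minimum.) Hence there is no infinite lexicographically increasing sequence of such weights. Moreover $\mu_1\le1/2$, with equality exactly when the Levi form at $0$ is not zero.

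In suitable coordinates, which we call \textit{normal}, we have for some $\gamma>0$
\begin{equation}\label{E:normal}
\rho=M+O(\sigma^{1+\gamma}),\qquad M=\Re w+P(z).
\end{equation}
Here $P$ is a plurisubharmonic polynomial, homogeneous of weight $1$ and without pluriharmonic terms. We call $M$ the \textit{model}. By Yu \cite{Yu1,Yu2}, $D$ is h-extendible if and only if $\{M<0\}$ has finite type at $0$. In that case there is a \textit{bumping function}: a function $a(z)$, homogeneous of weight $1$, smooth and positive for $z\ne0$, such that $P-a$ is strictly plurisubharmonic for $z\neq0$. We also use that a real algebraic hypersurface contains a germ of a complex curve through each of its points of infinite type \cite{DA}.

The next three lemmas are forms of the method of maximal contact from resolution of singularities (cf. \cite{ATW}). If $\lambda$ is one of the $\mu_j$,put
$$I=\{j:\mu_j>\lambda\},\qquad J=\{j:\mu_j=\lambda\},$$
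and call the remaining variables \textit{light}. For a series $f(x,\bar x)$ write $f^\flat=f(x,0)$. In all three lemmas, $\mu$ is the weight and $M$ the model of a germ of finite type.

\begin{lem}\label{L:contact}
Let $T$ be a polynomial automorphism commuting with $\pi_t$. For each $j\in J$ there is a constant coefficient operator $L_j$ in $\partial_i,\bar\partial_i$, $i\in I\cup J$, homogeneous of weight $1-\lambda$, such that $(L_j(M\circ T))^\flat$ is $x_j$ plus a polynomial in the light variables.
\end{lem}
\begin{proof}
Let $M_\lambda$ be obtained from $M\circ T$ by setting the light variables equal to $0$. We claim that $\partial_\xi M_\lambda\not\equiv0$ for every vector $\xi\neq0$ supported in $J$. This is clear if $\lambda=1$. If it fails for some $\lambda<1$, then after a linear change $M_\lambda$ is independent of $x_k$, where $k=\max J$. Give $x_k,\dots,x_n$ the weight $\lambda-\eps$. A monomial of $\rho\circ T$ involving one of these variables either had weight greater than $1$, or contains a light variable, whose weight has now increased by a definite amount. So the new weight is admissible for small $\eps$, contradicting minimality.

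Thus, for each $\xi$, some derivative of $\partial_\xi M_\lambda$ of weight $1-\lambda$ is a nonzero constant. Linear algebra gives operators $L_j$ with $\partial_iL_jM_\lambda=\delta_{ij}$ for $i,j\in J$, and these have the required property.
\end{proof}

The following consequence of the chain rule will be used twice.
\begin{itemize}
\item[$(*)$] Let $x,\zeta$ be two coordinate systems at $0$ with $x_i=\zeta_i$ for $i\in I$. Give $x_i$ the weight $\mu_i$ for $i\in I$, and a positive weight at most $\lambda$ otherwise. Then $\partial/\partial\zeta_i$ lowers the order in $x$ by at most $\mu_i$ if $i\in I$, and by at most $\lambda$ if $i\notin I$.
\end{itemize}

\begin{lem}\label{L:jacobian}
Fix an integer $m\ge1/\mu_n$. There are $c,A>0$ with the following property. Let $\phi$ be a real polynomial and $G$ a holomorphic polynomial map, both of ordinary degree at most $m$ and with coefficients bounded by $B\ge1$. Suppose that $G(0)=0$, that $G'(0)$ is invertible, and that $\phi\circ G-M$ has order greater than $1$. Then $|\det G'(0)|\ge cB^{-A}$.
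\end{lem}
\begin{proof}
The infimum of $|\det G'(0)|$ is a nonincreasing semialgebraic function of $B$, so it suffices to show that it is positive. Take a bounded sequence $(\phi_\nu,G_\nu)$, and regard $\zeta=G_\nu(x)$ as a second coordinate system. We may pass to subsequences, and we may change $\zeta$ and $x$ by formal maps which, together with their inverses, have each coefficient bounded in $\nu$. The changes of $x$ will preserve orders. The weight one part of $\phi_\nu\circ G_\nu$ then always tends to some $M\circ T$ as in Lemma \ref{L:contact}.

We reduce $G_\nu$ to the identity by descending induction on $\lambda$, which will prove the lemma. Assume that $\zeta_i=x_i$ for $i\in I$. Put
$$Y_i=\frac{\partial}{\partial\zeta_i}\quad(i\in I),\qquad Y_i=\sum_{l\notin I}\frac{\partial G_{\nu,l}}{\partial x_i}(0)\frac{\partial}{\partial\zeta_l}\quad(i\in J).$$
By $(*)$, $Y_i-\partial/\partial x_i$ lowers the order in $x$ by strictly less than $\mu_i$. Let $\tilde L_j$ be obtained from $L_j$ by substituting $Y_i,\bar Y_i$ for $\partial_i,\bar\partial_i$, and put $F_j=(\tilde L_j\phi_\nu)^\flat$. Then $F_j$ has bounded coefficients in $\zeta$, and
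$$F_j\circ G_\nu=(L_j(\phi_\nu\circ G_\nu))^\flat+\text{terms of weight}>\lambda.$$
So we may take $F_j\circ G_\nu$ as the new $x_j$, $j\in J$. Since $G_\nu'(0)$ is bounded, the differentials $d\zeta_i$ $(i\in I)$ and $dF_j$ $(j\in J)$ are uniformly independent at $0$. We may therefore also take $F_j$ as the new $\zeta_j$, completing by suitable linear forms. This finishes the induction step.
\end{proof}

Let $\mathcal T$ be the group of polynomial automorphisms $T$ with $T(0)=0$ such that each $T_j-x_j$ has degree less than $\mu_j$.

\begin{lem}\label{L:drop}
Let $M'$ be a real polynomial such that $M'(0)=0$ and $M'-M$ has degree less than $1$. If $M'$ has an admissible weight $\mu'\le\mu$ in the lexicographic order, then $M'\circ T=M$ for some $T\in\mathcal T$.
\end{lem}
\begin{proof}
Let $\zeta$ be coordinates in which $M'$ has $\mu'$-order at least $1$. We change $x$ by polynomial automorphisms preserving $\mu$-degrees, and $\zeta$ by maps preserving $\mu'$-orders. Assume inductively that $\mu_i'=\mu_i$ and $\zeta_i=x_i$ for $i\in I$. Then $\mu_i'\le\lambda$ for $i\notin I$.

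Take the operators $L_j$ of Lemma \ref{L:contact} for the weight one part of $M'$ in the current coordinates $x$, and put $f_j=(L_jM')^\flat$. By $(*)$, with the roles of $x$ and $\zeta$ exchanged, $f_j$ has $\mu'$-order at least $\lambda$ in $\zeta$. On the other hand, $f_j-x_j$ is a polynomial of degree at most $\lambda$ in the light variables. So we may take $f_j$ as the new $x_j$. The differentials at $0$ of the $x_i$, $i\in I\cup J$, now lie in the span of those $d\zeta_i$ with $\mu'_i\ge\lambda$. Hence $\mu_j'=\lambda$ for $j\in J$. After permuting the $\zeta_i$ of weight $\lambda$, we may take $f_j$ as the new $\zeta_j$ as well.

At the end $\zeta=x$ and $\mu'=\mu$, so $M'$ has become homogeneous. Composing the total change of $x$ with the inverse of its homogeneous top part gives $T$.
\end{proof}

We finally record two facts about the Kobayashi metric. The first is Sibony's estimate \cite{S1}.

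\begin{lem}\label{L:sibony}
Let $\psi:\ball(2r)\to\cv^N$ be injective and holomorphic. Let $u$ be plurisubharmonic on $\Omega$ with $|u|\le C$, and suppose that $u\circ\psi-|x|^2$ is plurisubharmonic on $\psi^{-1}(\Omega)$. Then $K_\Omega(\psi(x),\psi'(x)\xi)\ge c|\xi|$ on $\psi^{-1}(\Omega)\cap\ball(r)$, where $c>0$ depends only on $C$ and $r$.
\end{lem}

\begin{lem}\label{L:lift}
Let $\psi:\ball(a,r)\to\cv^N$ be locally biholomorphic, with $K_\Omega(\psi(x),\psi'(x)\xi)\ge c|\xi|$ whenever $\psi(x)\in\Omega$. Let $f$ be a holomorphic map from a unit ball of any dimension to $\Omega$, with $f(0)=\psi(a)$. Then on $\ball(r')$ we have $f=\psi\circ\tilde f$, where $\tilde f$ is holomorphic, $\tilde f(0)=a$ and $|\tilde f-a|<r/2$. Here $r'>0$ depends only on $c$ and $r$.
\end{lem}
\begin{proof}
On $\ball(1/2)$ every local lift of $f$ has derivative at most $2/c$. So the lift at $0$ can be continued along radii up to $r'=\min(1/2,cr/4)$.
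\end{proof}

\section{Necessity of the condition}\label{S:nec}

\begin{prop}\label{P:nec}
Condition {\rm(b)} implies condition {\rm(c)}.
\end{prop}
\begin{proof}
Let $D$ be a scaling limit of finite type. Use normal coordinates and a defining function of the form $\rho=\Re w+\Phi(z,\Im w)$. Suppose that $D$ is not h-extendible. Then $\{M=0\}$ contains a germ of a nonconstant curve $\Gamma$ through $0$. Put $k=\min_j\mathrm{ord}\,\Gamma_j/\mu_j$, and replace $\Gamma(\tau)$ by $\lim_{s\to0}\pi_{s^k}^{-1}\Gamma(s\tau)$. Then the components of $\Gamma$ are monomials, $M\circ\Gamma=0$, and $\sigma(\Gamma(\tau))\simeq|\tau|^k$. By \eqref{E:normal} there is $\eps_1>0$ such that, for small $t$, the maps
\begin{equation}\label{E:two}
x\mapsto-te+\pi_t(x)\quad(|x|\le\eps_1),\qquad \tau\mapsto-te+\pi_t(\Gamma(\tau))\quad(|\tau|\le t^{-\eps_1})
\end{equation}
take values in $D$.

We first transfer the charts of (b) to $D$. By \cite{C2,S2}, there is a function $u$, continuous on some $\overline D\cap\ball(R)$ and plurisubharmonic inside, with $u(0)=0$ and $u<0$ elsewhere. Choose $\kappa,r>0$ with $u<-4\kappa$ for $R/4\le|x|\le3R/4$, and $u>-\kappa$ for $|x|\le3r$. For small fixed $\theta>0$ and large $\nu$, the function
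$$\max\{u(x-\theta e)+\kappa|x|^2/R^2,\,-2\kappa\}$$
is plurisubharmonic on $D_\nu\cap\ball(R/2)$. It equals its first entry on $D_\nu\cap\ball(2r)$ and is constant near $|x|=R/2$, so it extends by a constant to $\Omega$. By Lemma \ref{L:sibony}, $K_\Omega(\psi_\nu(x),\psi_\nu'(x)\xi)\gtrsim|\xi|$ on $D_\nu\cap\ball(r)$, uniformly in $\nu$. Decreasing $r$, we may also assume that $D\cap\ball(2r)$ carries a continuous plurisubharmonic function comparable to $-(-\rho)^\eta$ for some $\eta>0$ \cite{DF}.

Fix a small $t$, and let $\varphi_\nu$ be given by (b) at the point $\psi_\nu(-te)$. By Lemma \ref{L:lift}, $\psi_\nu^{-1}\circ\varphi_\nu$ maps a ball $\ball(r')$, independent of $t$ and $\nu$, into $D_\nu\cap\ball(r)$. Let $\varphi:\ball(r')\to\overline D$ be a limit of these maps. By Lemma \ref{L:lift} again, the two maps \eqref{E:two} lift through $\psi_\nu^{-1}\circ\varphi_\nu$. In the limit we obtain holomorphic maps $G$ on $\ball(c)$ and $\tilde\Gamma$ on $\{|\tau|<ct^{-\eps_1}\}$, with $c$ independent of $t$. They vanish at $0$, are bounded by $r'/2$, and satisfy
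$$\varphi\circ G=-te+\pi_t,\qquad\varphi\circ\tilde\Gamma=-te+\pi_t\circ\Gamma.$$
In particular $\varphi'(0)$ and $G'(0)$ are invertible, and $\tilde\Gamma=G\circ\Gamma$ near $0$. If $\xi$ is the first nonzero Taylor coefficient of $\Gamma$, then the Cauchy estimate for $\tilde\Gamma$ gives $|G'(0)\xi|\lesssim t^{\eps_1}$. Hence
\begin{equation}\label{E:small}
|\det G'(0)|\lesssim t^{\eps_1}.
\end{equation}

We now estimate the jet of $f=\rho\circ\varphi$. Fix $\eps>0$. Since $f(0)=-t$, the sub-mean value inequality shows that the average of $|f|^\eta$ over $\ball(t^\eps)$ is $O(t^\eta)$. Each derivative of $f$ is bounded on $\ball(r'/2)$ independently of $t$. So on $\ball(t^\eps)$, $f$ differs by $O(t)$ from its Taylor polynomial of a fixed degree larger than $m$ and $1/\eps$. All quasi-norms on a finite dimensional space are equivalent, so the Taylor coefficients of $f$ up to ordinary degree $m$ are $O(t^{1-m\eps})$.

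Put $\phi=(f+t)/t$. Then $\phi\circ G=t^{-1}\rho\circ\pi_t$, which is $M$ plus terms of weight greater than $1$. Lemma \ref{L:jacobian}, applied to the $m$-jets of $\phi$ and $G$, gives $|\det G'(0)|\gtrsim t^{Am\eps}$. For $\eps<\eps_1/(Am)$ this contradicts \eqref{E:small} as $t\to0$.
\end{proof}

\section{Estimate of the squeezing function from below}\label{S:proof}

By a \textit{scaled sequence} we mean $\psi_\nu,\rho_\nu,D_\nu$ as in the introduction, with limit $D$ of finite type, together with points $p_\nu\in D_\nu$ tending to $0$. We put $\delta_\nu=-\rho_\nu(p_\nu)$. The first lemma locates the next scale at which the shape of $D_\nu$ changes.

\begin{lem}\label{L:scaling}
Suppose that the limit $D$ of a scaled sequence is h-extendible, with weight $\mu$, and is written in normal coordinates with model $M$. After passing to a subsequence and making changes of coordinates which tend to the identity, there are $t_\nu\to0$ with $t_\nu\ge\delta_\nu$ such that the following hold.

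The functions $\rho'_\nu=t_\nu^{-1}\rho_\nu\circ\pi_{t_\nu}$ converge smoothly on compact sets to $M'=\Re w+R(z)$, where $R$ is a plurisubharmonic polynomial and $R-P$ has degree less than $1$. The domain $D'=\{M'<0\}$ has finite type at $0$. For small $r$,
\begin{equation}\label{E:taylor}
|\rho'_\nu-M'|\le(o(1)+Cr^\gamma)(1+\sigma)\quad\text{on }\{\sigma\le r/t_\nu\}.
\end{equation}
Finally, the points $p'_\nu=\pi_{t_\nu}^{-1}(p_\nu)$ satisfy one of the following.
\begin{itemize}
\item[(I)] They converge to a point of $D'$.
\item[(II)] They converge to $0$, and the weight of $D'$ at $0$ is greater than $\mu$.
\end{itemize}
\end{lem}
\begin{proof}
After small translations we have $\rho_\nu(0)=0$ and $|p_\nu|\lesssim\delta_\nu$. For $T\in\mathcal T$, let $\tau_\nu(T)$ be the maximum of $\delta_\nu$ and the numbers $|c|^{1/(1-\ell)}$, where $c$ runs over the Taylor coefficients of $\rho_\nu\circ T$ at monomials of weight $\ell<1$. Let $\|\cdot\|$ be a norm on coefficients. There is $\eps>0$ such that $\|\pi_tT\pi_t^{-1}-\id\|=O(t^{2\eps})$ as $t\to0$, for each $T\in\mathcal T$. Choose $T_\nu\in\mathcal T$ minimizing
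\begin{equation}\label{E:penalty}
\tau_\nu(T)^\eps+\|T-\id\|,
\end{equation}
and put $t_\nu=\tau_\nu(T_\nu)$. Since $\tau_\nu(\id)\to0$, we have $t_\nu\to0$ and $T_\nu\to\id$. We use $T_\nu$ as the change of coordinates. The coefficients of $\rho_\nu'$ of weight less than $1$ are bounded, so Taylor's formula gives convergence along a subsequence, together with \eqref{E:taylor}. Pseudoconvexity passes to the limit, so $R$ is plurisubharmonic.

Suppose that $\{M'=0\}$ contains a germ of a complex curve. By polarization it contains the Zariski closure of this germ, and hence an algebraic curve. The weighted leading part of a branch at infinity is a nonconstant monomial curve through $0$ in $\{M=0\}$. This is impossible, so $D'$ has finite type.

We have $|p'_\nu|\lesssim\delta_\nu/t_\nu$ and $\rho'_\nu(p'_\nu)=-\delta_\nu/t_\nu$. So (I) holds along a subsequence unless $\delta_\nu/t_\nu\to0$. In that case $p_\nu'\to0$. If (II) failed, Lemma \ref{L:drop} would give $T\in\mathcal T$ with $M'\circ T=M$. Then $\tilde T_\nu=T_\nu\pi_{t_\nu}T\pi_{t_\nu}^{-1}$ would satisfy $\tau_\nu(\tilde T_\nu)=o(t_\nu)$ and $\|\tilde T_\nu-T_\nu\|=O(t_\nu^{2\eps})$. This contradicts the minimality of \eqref{E:penalty}.
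\end{proof}

\begin{lem}\label{L:nbhd}
Let $M=\Re w+P$ be an h-extendible model. Let $M'=\Re w+R$, where $R(z)$ is a plurisubharmonic polynomial and $R-P$ has degree less than $1$. For every $\eta>0$ there are $\eta'>0$ and a pseudoconvex open set $W$ with
$$\{M'<2\eta'(1+\sigma)\}\subset W\subset\{M'<\eta(1+\sigma)\}.$$
\end{lem}
\begin{proof}
Let $a$ be a bumping function for $P$. Let $\phi$ and $A$ be the convolutions of $P-a$ and $1+a$ with a fixed mollifier. Then $A\simeq1+\sigma(0,z)$. Put $\|\xi\|^2=\sum_{j\ge1}A^{-2\mu_j}|\xi_j|^2$. By homogeneity for large $z$, and compactness for bounded $z$,
$$|\partial A(\xi)|+|\partial\phi(\xi)|+|\partial R(\xi)|\lesssim A\|\xi\|,\qquad|\partial\bar\partial A(\xi,\bar\xi)|\lesssim A\|\xi\|^2\lesssim\partial\bar\partial\phi(\xi,\bar\xi).$$
For a large constant $C_0$, the function $b=R-\phi+C_0$ satisfies $b\simeq A$. With $v=\Im w$ and $0<\kappa<\eps<1$, set
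$$W=\{M'<\eps b+\kappa\sqrt{v^2+A^2}\}.$$
The complex Hessian of $R-\eps b$ is $\gtrsim\eps A\|\xi\|^2$. A complex tangent vector to $\partial W$ satisfies $|\xi_0|\lesssim A\|\xi\|$, and on such a vector the complex Hessian of $\sqrt{v^2+A^2}$ is $O(A\|\xi\|^2)$. So $W$ is pseudoconvex if $\kappa/\eps$ is small.

The second inclusion holds if $\eps$ is small. Where $M'\ge0$ we have $1+\sigma\lesssim M'+A+|v|$, and this gives the first inclusion for small $\eta'$.
\end{proof}

\begin{lem}\label{L:log}
Let $M$ be an h-extendible model. There is a holomorphic function $H$ on a $\pi_t$-invariant neighborhood of $\{M\le0\}\setminus\{0\}$ such that $H\circ\pi_t=H+\log t$.
\end{lem}
\begin{proof}
Functions of this kind go back to \cite{BF}; here is a short construction. Put $\phi=P-a$. By \cite[Theorem 4.4.4]{Ho} there is an entire function $E(z)$ with $E(0)=1$ and $\int|E|^2e^{-2\phi}(1+|z|^2)^{-3n}<\infty$. Thus $\log|E|\le\phi+o(\sigma(0,z))$ at infinity. With $f=E(z)\exp w$, the integral
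$$H(x)=\int_0^\infty\big(\exp(-t)-f(\pi_tx)\big)\frac{dt}t$$
converges locally uniformly on $\{\Re w+\phi<0\}$, and it has the required homogeneity.

This set contains all of $\{M\le0\}\setminus\{0\}$ except the two rays through $\pm ie$. For $x$ in a small invariant neighborhood of such a ray, $\Re w+\phi$ decreases along $\theta\mapsto\pi_{\exp(\pm i\theta)}x$, $0\le\theta\le\pi/4$. Hence $H(\pi_{\exp(\pm i\pi/4)}x)\mp i\pi/4$ extends $H$ to this neighborhood.
\end{proof}

We call one of the variables $z_j$ \textit{free} for $M$ if a function as in Lemma \ref{L:log} can be found which does not involve $z_j$. More precisely, write $y=z_j$ and $x=(x',y)$. We require a holomorphic $H(x')$ with $H\circ\pi_t=H+\log t$ on an invariant open set which contains the projection of $\{M\le0\}\setminus\{0\}$. There are two basic examples.
\begin{itemize}
\item[(F1)] $M=M_0(x')+|y|^2$, where $M_0$ is h-extendible. Apply Lemma \ref{L:log} to $M_0$.
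\item[(F2)] $P(z)>0$ for $z\ne0$. Take $H=\log(-w)$.
\end{itemize}
If $M$ has a free variable, we fix $\eta_1\in(0,1)$ so small that $H$ is defined near the projection of $\overline V\setminus\{0\}$, where
$$V=\{M<\eta_1\sigma\}.$$
Then $H-\log\sigma$ is bounded on $V$, and $\overline V-se\subset V$ for $s>0$. The next lemma is the key step. It magnifies an arbitrarily small neighborhood of the vertex of $V$ to a definite size, by an injective map close to the identity.

\begin{lem}\label{L:blowup}
Suppose that $M$ has a free variable. There is $r_1>0$ such that, for every $\eps>0$, there are injective holomorphic maps $G_t:V\cap\{\sigma<r_1\}\to\cv^N$, $t>0$, with $|G_t-\id|<\eps$ and with the following property. As $t\to0$, the maps $G_t\circ\pi_t$ converge locally uniformly on $V$ to an injective map.
\end{lem}
\begin{proof}
Choose $\beta>0$ so small that all $k_j=\mu_j/\beta$ are at least $2$, and that $g=\exp(\beta H)$ satisfies $|\arg g|\le\pi/8$ on $V$. Then $|g|\simeq\sigma^\beta$ and $|x_j|\lesssim|g|^{k_j}$ on $V$. Write $k+1$ for the exponent belonging to $y$. For small $s>0$ define
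$$\Xi(x',y)=\big(x',\,g(x')+y(1+s/g(x'))^k\big),\qquad\Theta(x',y)=\big(x',\,g(x'-se)+y\big).$$
Both maps are injective, because $g$ does not depend on $y$. We have
$$|y(1+s/g)^k|\lesssim|g|(|g|+s)^k\quad\text{on }V.$$
Fix $r_1$ so that the left side is at most $|g|/10$ on $V_1=V\cap\{\sigma<r_1\}$, for all small $s$. The last component $\zeta$ of $\Xi$ then satisfies $\Re\zeta>0$ and $|\zeta|\simeq|g|$ on $V_1$.

On $V_1$ we also have $|y((1+s/g)^k-1)|\lesssim s$, and $g$ is uniformly continuous on bounded subsets of $V$. Hence $\Theta^{-1}\circ\Xi\to\id$ uniformly on $V_1$ as $s\to0$. Fix $s$ so that the difference is less than $\eps/2$. Since $\overline V-se\subset V$, the map $\Theta^{-1}$ is holomorphic and injective on a neighborhood of the compact set $\overline{\Xi(V_1)}$.

For $b>0$ and $\Re\zeta>0$ put
$$Q_t(x',\zeta)=\Big(\big((1+b/\zeta)^{k_j}x_j\big)_j,\ \zeta-\frac b{1+t^{-\beta}\zeta}\Big),$$
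where $j$ runs over the variables of $x'$. If $\zeta_1\ne\zeta_2$ gave the same last component, then $(1+t^{-\beta}\zeta_1)(1+t^{-\beta}\zeta_2)=-bt^{-\beta}$. This is impossible, since both factors have positive real part. So $Q_t$ is injective. On $\Xi(V_1)$ we have $|x_j|\lesssim|\zeta|^{k_j}$, and therefore $|Q_t-\id|\lesssim b$ uniformly in $t$. Thus, for a small fixed $b$, the map
$$G_t=\Theta^{-1}\circ Q_t\circ\Xi$$
is defined and injective on $V_1$, and $|G_t-\id|<\eps$.

Finally, $t^{-\beta}\zeta\circ\pi_t$ converges to $\zeta_0=g+y(s/g)^k$, which has positive real part. So $Q_t\circ\Xi\circ\pi_t$ converges to
$$\Big(\big((b/\zeta_0)^{k_j}x_j\big)_j,\ -\frac b{1+\zeta_0}\Big).$$
From these values one recovers first $\zeta_0$, then $x'$, and then $y$.
\end{proof}

To extend such maps we use the splitting method of Forstneri\v c \cite[Theorem 4.1]{Fo}. Since our sets are unbounded, we include the argument. For an open set $W$ write $W_s=\{x\in W:\mathrm{dist}(x,\partial W)>s\}$.

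\begin{lem}\label{L:glue}
Let $W\subset\cv^N$ be pseudoconvex, let $0<\theta<r/10$ with $0\in W_{5\theta}$, and put $Z=W\cap\{r<|x|<4r\}$. Suppose that $W$ carries a bounded smooth strictly plurisubharmonic function whose complex Hessian has a positive lower bound on $Z$. For every $\eps>0$ there is $\eps'>0$ with the following property.

Let $S\subset W_{5\theta}$ be open. Let $F$ be injective and holomorphic on $Z\cup(S\cap\ball(4r))$, with $|F-\id|<\eps'$. Then there is an injective holomorphic map $\tilde F$ on $S$ with $|\tilde F-\id|<\eps$ and $\tilde F=\alpha\circ F$ on $S\cap\ball(2r)$, where $\alpha$ is holomorphic and satisfies $\|\alpha'-\id\|<1/2$ on $\ball(\theta)$.
\end{lem}
\begin{proof}
For $0\le s\le5\theta$ put $A_s=W_s\cap\{|x|<4r-s\}$ and $B_s=W_s\cap\{|x|>r+s\}$. Let $\chi$ be a smooth function equal to $0$ for $|x|\le2r$ and to $1$ for $|x|\ge3r$.

Let $F=\id+h$ be holomorphic on $A_s\cap B_s$ with $|h|\le\kappa$. The set $W_s$ is pseudoconvex. By \cite[Lemma 4.4.1]{Ho}, with the given function as weight, we can solve $\bar\partial v=h\,\bar\partial\chi$ on $W_s$ with $\|v\|_{L^2}\lesssim\kappa$. Then $a=\chi h-v$ and $b=(\chi-1)h-v$ are holomorphic on $A_s$ and $B_s$ respectively, and $h=a-b$. They are $O(d^{-N}\kappa)$ on $A_{s+d}$ and $B_{s+d}$. If $d^{-N-1}\kappa$ is small, then
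$$F^+=(\id-a)\circ F\circ(\id-b)^{-1}$$
is defined on $A_{s+4d}\cap B_{s+4d}$. At the point $x-b(x)$, the difference $F^+-\id$ equals $a(x)-a(x+h(x))$, which is $O(d^{-N-1}\kappa^2)$.

Start from the given $F$ on $Z=A_0\cap B_0$ and iterate, with $d=2^{-k-3}\theta$ at step $k\ge0$. If $\eps'$ is small, the errors decrease quadratically. The compositions of the maps $\id-a$ and $\id-b$ converge to holomorphic maps $\alpha$ on $A_{2\theta}$ and $\alpha^*$ on $B_{2\theta}$, with $\alpha\circ F=\alpha^*$ on $A_{3\theta}\cap B_{3\theta}$. Both tend uniformly to the identity as $\eps'\to0$. By the Cauchy estimates they are injective, with derivative close to the identity, on $A_{4\theta}$ and $B_{4\theta}$.

Define $\tilde F=\alpha\circ F$ on $S\cap\ball(3r)$ and $\tilde F=\alpha^*$ on $S\cap\{|x|>2r\}$. Two points with the same image are close to each other, so they lie in the same one of these two sets, and hence coincide.
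\end{proof}

We can now carry out the descent. For a scaled sequence we consider two situations.

In the \textit{first situation} we put $\Sigma_\nu=D_\nu$. Here we assume either that the Levi form of $D$ at $0$ is not zero, or that each $\rho_\nu$ is a positive constant times the pull-back of the defining function in (ii).

In the \textit{second situation} there is no such assumption. We add a variable $y$ of weight $1/2$ and put
$$\Sigma_\nu=D_\nu\times\{|y|^2<\delta_\nu\}.$$
We then identify $p_\nu$ with $(p_\nu,0)$, and we add $|y|^2$ to $\rho$, $M$, $M'$ and $\sigma$ without changing the notation. Lemma \ref{L:scaling} is always applied in the original variables.

\begin{prop}\label{P:embed}
Assume {\rm(c)}. For every scaled sequence, in either situation, there are a subsequence, a neighborhood $U$ of $0$, and an open set $O\supset(\{\rho\le0\}\cap U)\setminus\{0\}$, with the following property.

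For every compact $X\subset O$ and every $\eps>0$ there is $c>0$ such that, for all large $\nu$, some injective holomorphic map $F_\nu$ on an open set containing $(\Sigma_\nu\cap U)\cup X$ satisfies
$$|F_\nu-\id|<\eps,\qquad\ball(F_\nu(p_\nu),c)\subset F_\nu(\Sigma_\nu\cap U).$$
\end{prop}
\begin{proof}
We may take $c\le\eps$, so that the preimage of the ball lies within $2\eps$ of $p_\nu$. The statement is therefore unaffected by shrinking $U$, or by a convergent sequence of changes of coordinates. Weights admit no infinite increasing sequence, so we may assume the statement for all sequences whose limit has weight greater than the weight $\mu$ of $D$. By (c), $D$ is h-extendible.

\medskip
\noindent\textit{Step 1: in suitable normal coordinates, $M$ has a free variable.} In the second situation this is (F1).

Suppose that the Levi form of $D$ is not zero. After a linear change among the variables of weight $1/2$,
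$$P=|z_1|^2+2\Re(\bar z_1f)+P_1,$$
where $f$ and $P_1$ are polynomials in $z_2,\dots,z_n$ and their conjugates. Since $P$ is plurisubharmonic in these variables for every $z_1$, the polynomial $f$ is pluriharmonic. It is then holomorphic, because $P$ has no pluriharmonic terms. With $y=z_1+f$ we are in case (F1).

Suppose instead that the $\rho_\nu$ come from (ii). Then their Taylor coefficients at $x^\alpha\bar x^{\alpha'}$, $\alpha,\alpha'\ne0$, form a positive semidefinite matrix. This property passes to $\rho$, and then to $M=\lim t^{-1}\rho\circ\pi_t$. So $P$ is a sum of squared moduli of holomorphic polynomials. A zero $z\ne0$ of $P$ would give, by homogeneity, a complex curve through $0$ in $\{M=0\}$. Hence we are in case (F2).

\medskip
\noindent\textit{Step 2: rescaling.} Let $H$, $V$ and $r_1$ be as in Lemma \ref{L:blowup}. Apply Lemma \ref{L:scaling}, and put $\Sigma'_\nu=\pi_{t_\nu}^{-1}(\Sigma_\nu)$. Let $\eta_0=\eta_1/4$, and let $Y$ be the set of points at distance at most $1$ from $\{M'\le\eta_0(1+\sigma)+1\}$. On $Y$ we have $M\le\frac12\eta_1\sigma+C$. So for a large constant $L$ we have $M\le\frac12\eta_1\sigma-1$ on $Y-Le$. In particular,
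\begin{equation}\label{E:shift}
Y-Le\subset V,\qquad\sigma(x-Le)\simeq1+\sigma(x)\quad(x\in Y).
\end{equation}

We claim that there are $\eta'\in(0,\eta_0]$ and $r,r_0,c'>0$, with $r_0$ as small as we like, such that the following holds for large $\nu$ in a subsequence. Put
$$E=\{M'<\eta'(1+\sigma)\},\qquad S_\nu=\big(\Sigma_\nu'\cap\{\sigma<r_0/t_\nu\}\big)\cup\big(E\cap\{|x|>2r\}\big).$$
Then there is an injective holomorphic map $\tilde F_\nu:S_\nu\to Y$ with $|\tilde F_\nu-\id|<1$, such that $\tilde F_\nu(S_\nu\cap\Sigma_\nu')$ contains $\ball(\tilde F_\nu(p_\nu'),c')$.

In case (I) the identity will do, by \eqref{E:taylor} and $\delta_\nu/t_\nu\le1$.

In case (II), $(\rho_\nu',p_\nu')$ is a scaled sequence in the same situation, with sets $\Sigma'_\nu$ and with a limit of greater weight. (If $\mu_1=1/2$, the same is true of the greater weight.) By induction, the proposition holds for it, with sets $U'$ and $O'$. Choose $r$ with $\overline{\ball(4r)}\subset U'$. Then choose $\eta\le\eta_0$ so small that
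$$X'=\{M'\le\eta(1+\sigma),\ r\le|x|\le4r\}\subset O'.$$
Take $W$ and $\eta'\le\eta$ from Lemma \ref{L:nbhd}. Since $|\nabla M'|+|\nabla\sigma|\lesssim1+\sigma$, we have $E\subset W_{5\theta}$ for some $\theta<r/10$. By \eqref{E:taylor} and $\delta_\nu/t_\nu\to0$, we have $S_\nu\subset E$ for small $r_0$ and large $\nu$. By \eqref{E:shift}, the function
$$(1+|x|^2)\,|\exp(-H(x-Le))|^2$$
is bounded on $W$, and it is strictly plurisubharmonic near $\overline W$. So Lemma \ref{L:glue} applies. Let $\eps'$ correspond to $\eps=1$ in that lemma, with $\eps'<\theta/4$. The induction hypothesis, used with $X'$ and $\eps'$, provides maps to which Lemma \ref{L:glue} can be applied with $S=S_\nu$. The resulting maps $\tilde F_\nu$ prove the claim.

\medskip
\noindent\textit{Step 3: composition.} Take $r_0<r_1/2$, and set
$$U=\{\sigma<r_0\},\qquad O=U\cap\{M<\tfrac12\eta'\sigma\}.$$
By \eqref{E:normal}, $O$ contains $(\{\rho\le0\}\cap U)\setminus\{0\}$ if $r_0$ is small. These choices do not depend on $X$ or $\eps$.

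Now let $X$ and $\eps$ be given. Since $M'-M=o(\sigma)$ at infinity, the open set $U\cap\pi_{t_\nu}(S_\nu)$ contains $X$ for large $\nu$. It also contains $\Sigma_\nu\cap U$. Take $G_t$ from Lemma \ref{L:blowup} for $\eps/2$, and define on this set
$$F_\nu=G_{t_\nu}\circ\pi_{t_\nu}\circ(\tilde F_\nu-Le)\circ\pi_{t_\nu}^{-1}.$$
The composition of the last three maps takes values in $V$, by \eqref{E:shift}, and it tends uniformly to the identity. So for large $\nu$ the map $F_\nu$ is well defined and injective, and $|F_\nu-\id|<\eps$.

The balls $\ball(\tilde F_\nu(p'_\nu)-Le,c')$ lie in a fixed compact subset of $V$, and $G_{t_\nu}\circ\pi_{t_\nu}$ converges on $V$ to an injective holomorphic map. Hence their images contain balls of a fixed radius $c$ about $F_\nu(p_\nu)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:product}]
If $f:\Omega\to\ball$ is injective with $f(p)=0$ and $\ball(c)\subset f(\Omega)$, then $\varphi(\zeta)=f^{-1}(c\zeta)$ satisfies the inequality in (b). So (a) implies (b).

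In the same way, (a$'$) gives maps $(\varphi_1,\varphi_2)$ from the unit ball of $\cv^{N+1}$ to $\Omega\times\Delta$, centered at $(p,0)$, with
$$\max\{K_\Omega(\varphi_1,\varphi_1'\xi),K_\Delta(\varphi_2,\varphi_2'\xi)\}\ge c|\xi|.$$
For $\xi$ in a hyperplane annihilated by $\varphi_2'(0)$, the second entry at a point $\zeta$ near $0$ is $O(|\zeta||\xi|)$. Restricting $\varphi_1$ to a ball of fixed small radius in this hyperplane and rescaling, we get (b). By Proposition \ref{P:nec}, (b) implies (c).

It remains to deduce (a$'$) from (c), and to deduce (a) from (c) together with (i) or (ii). Put $q=0$, and let $p_\nu\in\Omega$ tend to $0$. With $\psi_\nu=\id$ and a fixed defining function, this is a scaled sequence. We apply Proposition \ref{P:embed} in the first situation for (a), and in the second for (a$'$).

The compact set $\overline\Omega$ has a basis of pseudoconvex neighborhoods \cite{C2,S2}, and hence so does $\overline\Omega\times\{0\}$. Choose $r$ with $\overline{\ball(4r)}\subset U$. Then choose a bounded neighborhood $W$ from this basis such that
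$$X=\overline W\cap\{r\le|x|\le4r\}\subset O.$$
Apply Lemma \ref{L:glue}, with the function $|x|^2$ and with $S=\Omega$ or $S=\Omega\times\{|y|^2<\delta_\nu\}$, to the maps $F_\nu$ belonging to $X$ and a sufficiently small $\eps$. We obtain uniformly bounded injective holomorphic maps on $S$, whose images contain balls of a fixed radius about the images of $p_\nu$.

Thus $s_\Omega(p_\nu)$, respectively $s_{\Omega\times\Delta}(p_\nu,0)$, is bounded below along a subsequence. The sequence $p_\nu$ was arbitrary, and $s_{\Omega\times\Delta}(p,y)$ does not depend on $y$. This proves (a), respectively (a$'$).
\end{proof}

\begin{rmk}
Conditions (b) and (c) are local. So, under (i) or (ii), uniform squeezing near $q$ depends only on the germ of the boundary at $q$, although $s_\Omega$ is defined by global embeddings.

By Lemma \ref{L:sibony}, condition (b) holds whenever each point near $q$ is the center of an embedded polydisc on which some plurisubharmonic function $u:\Omega\to[0,1]$ has uniformly positive Hessian in the polydisc coordinates. Such polydiscs and functions are a standard tool for estimating the Bergman kernel; for decoupled domains see \cite{Mc}. For instance, Theorem \ref{T:main} gives a lower bound for $s_\Omega$ near a point where $\Omega$ is given by
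$$\Re w+|z_1|^2+P_2(z_2)+\dots+P_n(z_n)<0,$$
with arbitrary subharmonic, nonharmonic polynomials $P_j$ vanishing at $0$. All the $P_j$ may be of Kohn--Nirenberg type.
\end{rmk}

\begin{rmk}
In (c) it is not enough to consider the boundary points of $\Omega$ itself. Take
$$\Omega=\{(w,z)\in\cv^4:\ |w|^2+|z_1z_2z_3|^2+|z_1|^6+|z_2|^6+|z_3|^6+|z|^8<1\}.$$
Boundary points with $z\ne0$ are strongly pseudoconvex. Those with $z=0$ are h-extendible, with $P=|z_1z_2z_3|^2+\sum|z_j|^6$. The germ of $\{\Re w+P<0\}$ at a boundary point with $z=(0,0,1)$ is a scaling limit of finite type. Up to a linear change, its own model is $\Re w+|z_3|^2+|z_1z_2|^2$, which has infinite type. So every boundary point of $\Omega$ is h-extendible, and yet $\Omega$ is not uniformly squeezing.
\end{rmk}

\begin{rmk}
Hypotheses (i) and (ii) enter only in Step 1 of the proof of Proposition \ref{P:embed}. Thus (a) also holds whenever every finite type scaling limit at $q$ is h-extendible and has a model with a free variable.
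\end{rmk}

\end{document}
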